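\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\renewcommand{\O}{\mathcal O}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cc}{^\circ}

\title{\bf Uniform asymptotics for exponential moments of two-dimensional additive functionals}
\author{Claude}
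\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the exponential moments of additive functionals of planar Brownian motion that is uniform in the occupation function, under bounds on its supremum and on one moment of positive order. The function may change sign and need not be small. The error is a power of time, and the exponent is optimal up to the endpoint. For rescaled occupation functions with zero or unit integrals, the formula gives the exact asymptotics at fixed times in the subcritical, critical and supercritical regimes. In particular, it extends a theorem of Y.-T.~Chen to all parameters and removes its sign condition. We also find the scaling limits of the associated Esscher transforms on path space.
\medskip

\noindent\emph{Keywords:} Brownian motion; additive functionals; Schr\"odinger operators; point interactions; Volterra function; Esscher transforms.
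\smallskip

\noindent\emph{Mathematics Subject Classification (2020):} 60J55, 60J65, 60F17, 35J10.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $W$ be a two-dimensional standard Brownian motion, with $W_0=z$ under $\P_z$. For a function $\varphi$ on $\R^2$, called the {\bf occupation function}, write
\[
A_\varphi(t)=\int_0^t\varphi(W_s)\d s,\qquad \la\varphi\ra=\int\varphi(z)\d z,\qquad \varphi_\vep(z)=\vep^{-2}\varphi(\vep^{-1}z).
\]
Two classical theorems describe $A_{\varphi_\vep}(t)$ under $\P_{\vep z}$ as $\vep\searrow0$ when $\varphi\neq0$ is bounded with compact support. Put $L=\log\vep^{-1}$, $\kappa(z)=\pi^{-1}\log|z|^{-1}$ and $e_2=\la\varphi\,(\kappa\star\varphi)\ra$. If $\la\varphi\ra=1$, then $\pi A_{\varphi_\vep}(t)/L$ converges in law to a standard exponential variable $\mathbf e$, by Kallianpur and Robbins \cite{KR}. If $\la\varphi\ra=0$, then $(\pi/(e_2L))^{1/2}A_{\varphi_\vep}(t)$ converges in law to a centered Gaussian variable with random variance $2\mathbf e$, by Kasahara and Kotani \cite{KK}.

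Both limits have exponential moments only up to a threshold. Consider therefore the Feynman--Kac formulas
\begin{equation}\label{FK}
\E_{\vep z}\big[\e^{\mu_\vep A_{\varphi_\vep}(t)}g(W_t)\big],\qquad
\mu_\vep\sim\begin{cases}\mu\pi/L,&\la\varphi\ra=1,\\ (\mu\pi/(e_2L))^{1/2},&\la\varphi\ra=0.\end{cases}
\end{equation}
The regimes $\mu<1$, $\mu=1$ and $\mu>1$ are called {\bf subcritical}, {\bf critical} and {\bf supercritical}. For $\la\varphi\ra=1$, the critical regime leads to the Laplacian with a point interaction. See \cite{AGHH} for the convergence of resolvents, \cite{ABD} for the limiting semigroup, \cite{C:DBG} for the convergence of Feynman--Kac formulas with $\varphi\geq0$, and \cite{C:BES,CM} for the associated singular diffusions.

Our starting point is the work of Chen \cite{Chen}. For $\la\varphi\ra=0$, \cite[Theorem~2.6]{Chen} determines the asymptotics of the Laplace transform in $t$ of \eqref{FK} in three parameter ranges with $\mu\leq1$, provided that the Laplace variable is large enough. For $\mu=1$, it assumes that $\la\varphi\,(\kappa\star\varphi)^2\ra\geq0$. This is a real restriction, since replacing $\varphi$ by $-\varphi$ changes the expectation in \eqref{FK}. For $\la\varphi\ra=1$, the supercritical regime is reached in \cite[Theorem~2.11]{Chen}, for a radial modification of $\varphi$ and at inverse local times. The introduction of \cite{Chen} asks about the supercritical regime in the original time variable, and about the process-level limits of the Esscher transforms when $\la\varphi\ra=0$.

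We answer both questions by giving up the parametrization in \eqref{FK}. By Brownian scaling,
\begin{equation}\label{scaling}
\E_{\vep z}\big[\e^{A_{V_\vep}(t)}g(W_t)\big]=P^V_{t/\vep^2}\{g(\vep\,\cdot)\}(z),\quad\text{where }P^V_t\{g\}(z)=\E_z\big[\e^{A_V(t)}g(W_t)\big].
\end{equation}
So it is enough to describe $P^V_t$ for large $t$ \emph{uniformly in $V$}. Suppose that $\frac12\Delta+V$ has a top eigenvalue $\beta_V>0$ with eigenfunction $\psi$. For fixed $V$, spectral theory gives $\E_z[\e^{A_V(t)}]\sim\e^{\beta_Vt}\psi(z)\la\psi\ra/\la\psi^2\ra$, but this fails when $\beta_Vt$ stays bounded. We show that it becomes uniform once the exponential is replaced by the Volterra function:
\begin{equation}\label{intro:main}
\E_z\big[\e^{A_V(t)}\big]=\frac{\psi(z)\la\psi\ra}{\la\psi^2\ra}\,\nu(\beta_Vt)\,\big[1+\O(t^{-\alpha})\big],\qquad \nu(x)=\int_0^\infty\frac{x^u}{\Gamma(u+1)}\d u.
\end{equation}
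The main theorems are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} proves \eqref{intro:main}, its counterpart for $\beta_V=0$, and versions for all bounded terminal conditions and all initial conditions. It assumes only bounds on $\|V\|_\infty$ and $\int(1+|z|)^\delta|V(z)|\d z$ for some $\delta\in(0,1]$. Every exponent $\alpha<\delta/2$ is allowed, and no exponent $\alpha>\delta/2$ is.
\item Theorem~\ref{thm:rescaled} and Corollary~\ref{cor:regimes} give the asymptotics of \eqref{FK} at fixed times for every $\mu>0$, with no sign condition. The Laplace transforms are obtained for every value of the variable above the abscissa of convergence.
\item Theorem~\ref{thm:Esscher} shows that the rescaled Esscher transforms converge to Brownian motion, to the diffusion of \cite{CM}, or to the diffusion of \cite{C:BES}, according to whether $\beta_Vt$ tends to zero, to a positive number, or to infinity.
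\end{itemize}
We do not settle the endpoint $\alpha=\delta/2$, and we do not treat occupation functions that have no moment of positive order.

Several ingredients come from earlier work. The separation of the logarithmic rank-one part of the resolvent is due to Simon \cite{Simon76}, who used the same moment condition. Proposition~\ref{prop:weak} is a form of his weak coupling expansion; see also \cite{Holden} and the recent extension \cite{BSW}. For a fixed $V$, the large-time behavior of $P_t^V$ is classical; see \cite{Murata,CKMV}. In three dimensions and for nonnegative potentials, near-critical path measures are studied in \cite{KP,Nakashima}, and Koralov, Molchanov and Vainberg \cite{KMV} let time and the coupling constant vary independently. Like \cite{CKMV,KMV}, we invert a resolvent along a sectorial contour. For the lattice problem with a potential at one site, see \cite{CSZ} in the critical window and \cite{BTZ} for estimates outside it. Our contribution is the uniformity over the whole class of signed occupation functions. It comes from a coercivity estimate at zero energy (Lemma~\ref{lem:coercive}), which takes the place of the series expansions whose control requires the sign condition in \cite{Chen}.
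\medskip

\noindent{\bf Remainder of this paper.} Section~\ref{sec:results} states the theorems. Section~\ref{sec:ground} estimates the ground states, Section~\ref{sec:FK} proves the uniform formula, and Section~\ref{sec:limits} derives the scaling limits.
\medskip

\noindent{\bf Frequently used notation.} We write $P_t(z)=(2\pi t)^{-1}\e^{-|z|^2/(2t)}$, $G_q(z)=\int_0^\infty\e^{-qt}P_t(z)\d t$ and $w(z)=1+|z|$. Braces denote the action of a kernel, as in $G_q\{g\}=G_q\star g$. With the Euler--Mascheroni constant $\gamma_{\sf EM}$, set
\[
q_*=2\e^{-2\gamma_{\sf EM}},\qquad \ell(q)=\frac1{2\pi}\log\frac{q_*}{q},\qquad \K_Vu=\kappa\star(Vu).
\]
Constants $C$, and those implicit in $\O$ and $\asymp$, may change from line to line. They depend only on the number $M$ below, on the exponents in use, and on any parameters displayed. {\bf Terminal conditions $g$ are Borel functions with $\|g\|_\infty\leq1$, and all estimates are uniform in $g$ unless $g$ is specified.}

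\section{Statement of main theorems}\label{sec:results}
\subsection{General occupation functions}
Fix $M>0$ and $\delta\in(0,1]$. For real Borel functions $V$, set
\[
\|V\|_\V=\|V\|_\infty+\la w^\delta|V|\ra,\qquad \V=\{V;\|V\|_\V\leq M\}.
\]
For $V\in\V$, the operator $H_V=\frac12\Delta+V$ is self-adjoint in $L^2(\R^2)$, its essential spectrum is $(-\infty,0]$, and $P^V_t=\e^{tH_V}$. Let $\beta_V\in[0,M]$ be the supremum of its spectrum. The {\bf ground state} $\psi$ is the following positive solution of $H_V\psi=\beta_V\psi$ with $\psi(0)=1$. We put $\fm=\la V\psi\ra$.
\begin{itemize}
\item If $\beta_V>0$, then $\beta_V$ is a simple eigenvalue and $\psi$ is its eigenfunction. Here $\psi=G_{\beta_V}\{V\psi\}$, so $\psi$ is bounded and integrable, and $\fm=\beta_V\la\psi\ra>0$. We put $\fc=\fm\,\ell(\beta_V)$.
\item If $\beta_V=0$, then $\psi$ is the unique solution with at most logarithmic growth. Here $\fm\leq0$, and $\fc$ is defined by $\psi(z)=\fc+\fm\kappa(z)+o(1)$ as $|z|\to\infty$. See Lemma~\ref{lem:zero}.
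\end{itemize}
When $\fm\neq0$, set $b_V=q_*\e^{-2\pi\fc/\fm}$. Thus $b_V=\beta_V$ if $\fm>0$.

The leading term involves $\nu$ and Ramanujan's function \cite[Section~18.3]{Erdelyi}
\begin{equation}\label{def:N}
N(x)=\e^x-\nu(x)=\int_0^\infty\frac{\e^{-xy}}{y(\pi^2+\log^2y)}\d y.
\end{equation}
For $b>0$, define
\[
\nu^b_t\{g\}=\int_0^tb\nu'(bs)P_{t-s}\{g\}(0)\d s,\qquad N^b_t\{g\}=b\e^{bt}G_b\{g\}(0)-\nu^b_t\{g\}.
\]
Then $\nu^b_t$ is an absolutely continuous positive measure, $\nu^b_t\{1\}=\nu(bt)$ and $N^b_t\{1\}=N(bt)$. Finally, set
\begin{equation}\label{def:Z}
Z^V_t\{g\}=\begin{cases}
\dfrac{\la\psi g\ra}{\la\psi^2\ra}\,\e^{\beta_Vt}-\dfrac{\la\psi\ra}{\la\psi^2\ra}\,N^{\beta_V}_t\{g\},&\fm>0,\\[3mm]
\fc^{-1}P_t\{g\}(0),&\fm=0,\\[1mm]
2\pi|\fm|^{-1}N^{b_V}_t\{g\},&\fm<0.
\end{cases}
\end{equation}
In the first case, $\psi(z)Z^V_t\{1\}$ is the leading term of \eqref{intro:main}.

\begin{thm}[Main theorem]\label{thm:main}
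Fix $0<2\alpha<\sigma<\delta$.

\noindent{\rm(1$\cc$)} There exist $C<\infty$ and $\rho\in(0,1)$ such that for all $V\in\V$, $t>0$, $z\in\R^2$ and $g$,
\begin{gather}
\big|P^V_t\{g\}(z)-\psi(z)Z^V_t\{g\}\big|\leq Cw(z)^\sigma t^{-\alpha}\e^{\rho\beta_Vt},\label{main:near}\\
\Big|P^V_t\{g\}(z)-P_t\{g\}(z)-\int_0^tP_s\{V\psi\}(z)Z^V_{t-s}\{g\}\d s\Big|\leq Ct^{-\alpha}\e^{\rho\beta_Vt}.\label{main:global}
\end{gather}
{\rm(2$\cc$)} For every $R>0$, uniformly in $V\in\V$, $|z|\leq R$ and $t\geq2$,
\begin{equation}\label{main:ratio}
\frac{P^V_t\{g\}(z)}{\psi(z)Z^V_t\{1\}}=\frac{Z^V_t\{g\}}{Z^V_t\{1\}}+\O_R(t^{-\alpha}).
\end{equation}
{\rm(3$\cc$)} The exponent in \eqref{main:near} cannot exceed $\delta/2$:
\[
\liminf_{t\to\infty}\;t^{\delta/2}\sup_{V\in\V,\,V\leq0}\big|P^V_t\{1\}(0)-Z^V_t\{1\}\big|>0.
\]
\end{thm}

\subsection{Rescaled occupation functions}
For small $V$, the eigenvalue is governed by the series
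\[
\fs(V)=\sum_{k=0}^\infty\la V\K_V^k1\ra=\la V\ra+\la V(\kappa\star V)\ra+\cdots.
\]

\begin{prop}\label{prop:weak}
Fix $0<\alpha<\delta/2$. If $\|V\|_\V$ is small enough, then the series converges geometrically, and $\beta_V>0$ if and only if $\fs(V)>0$. In that case,
\[
\beta_V=q_*\e^{-2\pi/\fs(V)}\big[1+\O(\beta_V^\alpha)\big].
\]
As $\|V\|_\V\to0$, we have $\psi\to1$ locally uniformly, and $\fm/\fs(V)\to1$ along those $V$ with $\fs(V)>0$.
\end{prop}

Now let $V^\vep$ be \emph{any} family with $\|V^\vep\|_\V\to0$ and $\fs(V^\vep)>0$. An example is $V^\vep=\mu_\vep\varphi$, where $0<\|\varphi\|_\V<\infty$, $\la\varphi\ra\geq0$ and $\mu_\vep\to0+$ at an arbitrary speed. Set
\[
\beta_\vep=\vep^{-2}\beta_{V^\vep},\qquad u_\vep(t,z)=\E_z\big[\e^{A_{(V^\vep)_\vep}(t)}g(W_t)\big].
\]
The semigroup of the point interaction with parameter $b\geq0$ is \cite{ABD}
\[
\cS^b_t\{g\}(z)=P_t\{g\}(z)+2\pi\int_0^tP_s(z)\nu^b_{t-s}\{g\}\d s,\quad z\neq0,
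\]
with the convention $\nu^0_t=0$.

\begin{thm}\label{thm:rescaled}
The following hold as $\vep\to0$. Parts {\rm(1$\cc$)} and {\rm(2$\cc$)} are locally uniform in $z\in\R^2$.

\noindent{\rm(1$\cc$)} For every $t>0$,
\[
u_\vep(t,\vep z)=\frac{2\pi}{\fs(V^\vep)}\Big[\nu^{\beta_\vep}_t\{g\}+o\big(\nu(\beta_\vep t)\big)\Big].
\]
{\rm(2$\cc$)} Fix $g\geq0$ with $\la g\ra>0$. The integral below is finite if and only if $q>\beta_\vep$. For every $q>\limsup\beta_\vep$,
\[
\int_0^\infty\e^{-qt}u_\vep(t,\vep z)\d t\sim\frac{2\pi G_q\{g\}(0)}{\fs(V^\vep)\log(q/\beta_\vep)}.
\]
{\rm(3$\cc$)} If $\beta_\vep\to\bar\beta\in[0,\infty)$, then $u_\vep(t,z)\to\cS^{\bar\beta}_t\{g\}(z)$ for all $t>0$ and $z\neq0$, and the Laplace transforms in $t$ converge for every $q>\bar\beta$.
\end{thm}

To compare with \cite{Chen}, let $0<\|\varphi\|_\V<\infty$, $\mu>0$ and $\lambda,\lambda'\in\R$, and put $e_k=\la\varphi\K_\varphi^{k-1}1\ra$. We consider three families, and attach constants $a_1,a_2$ to each.
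\begin{itemize}
\item[(a)] $\la\varphi\ra=0$ and $V^\vep=\Lambda_\vep^{1/2}\varphi$, where $\Lambda_\vep=\frac{\pi}{e_2L}(\mu+\lambda'L^{-1/2}+\lambda L^{-1})$. With $\mathfrak C=\pi^{1/2}e_3/e_2^{3/2}$, set
\[
a_1=\lambda'+\mathfrak C\mu^{3/2},\qquad a_2=\lambda+\tfrac32\mathfrak C\mu^{1/2}\lambda'+\pi\mu^2e_4/e_2^2.
\]
\item[(b)] $\la\varphi\ra=1$ and $V^\vep=\Lambda_\vep\varphi$, where $\Lambda_\vep=\frac\pi L(\mu+\lambda L^{-1})$. Set $a_1=0$ and $a_2=\lambda+\pi\mu^2e_2$.
\item[(c)] The same $\varphi,\Lambda_\vep,a_1,a_2$ as in (b), but $V^\vep=\Lambda_\vep\overline\varphi+\Lambda_\vep^2\check\varphi$. Here a bar denotes the average over rotations, $\hat\varphi=\varphi-\overline\varphi$ and $\check\varphi=\overline{\hat\varphi\,(\kappa\star\hat\varphi)}$. This is the radial approximation introduced in \cite{Chen}.
\end{itemize}

\begin{cor}\label{cor:regimes}
In each of the cases {\rm(a)--(c)},
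\begin{equation}\label{logbeta}
\log\frac{\beta_\vep}{q_*}=2\Big(1-\frac1\mu\Big)L+\frac{2a_1}{\mu^2}L^{1/2}+\frac{2a_2}{\mu^2}-\frac{2a_1^2}{\mu^3}+\O_{\varphi,\mu,\lambda,\lambda'}(L^{-1/2}).
\end{equation}
Put $\bar\beta=q_*\e^{2a_2}$. For every $t>0$, locally uniformly in $z$,
\begin{align*}
u_\vep(t,\vep z)&\to(1-\mu)^{-1}P_t\{g\}(0)&&\text{if }\mu<1,\\
L^{-1/2}u_\vep(t,\vep z)&\to|a_1|^{-1}P_t\{g\}(0)&&\text{if }\mu=1,\ a_1<0,\\
L^{-1}u_\vep(t,\vep z)&\to2\nu^{\bar\beta}_t\{g\}&&\text{if }\mu=1,\ a_1=0,\\
L^{-1}\e^{-\beta_\vep t}u_\vep(t,\vep z)&\to2\mu^{-1}g(0)&&\text{if }\mu=1,\ a_1>0,\text{ or if }\mu>1,
\end{align*}
where in the last line $g$ is fixed and continuous at $0$. The Laplace transforms in $t$ converge for all $q>0$ in the first two lines, and for all $q>\bar\beta$ in the third.
\end{cor}

In case (a) with $\mu=1$, the constant $\mathfrak C_{\lambda'}$ of \cite{Chen} is $-a_1$, and its constant $\mathfrak C_{\lambda,q}$ is $\frac12\log(q/\bar\beta)$ when $a_1=0$. So the last sentence of the corollary is \cite[Theorem~2.6]{Chen} without the condition $e_3\geq0$, without compact support, and on the optimal range of $q$. In case (c), Theorem~\ref{thm:rescaled} (3$\cc$) gives the limit in \cite[Theorem~2.12]{Chen} for all $q>\bar\beta$, without continuity or positivity of $\varphi$. In the last line of the corollary, $\beta_\vep$ is the exact eigenvalue; it cannot be replaced there by the truncated expansion \eqref{logbeta}.

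\subsection{Esscher transforms}
Define $\d\Q^{V,t}_z=\e^{A_V(t)}\d\P_z/P^V_t\{1\}(z)$. Write $k^b_s=\nu^b_s/\nu(b)$ for $b>0$, and $k^0_s(\d y)=P_s(y)\d y$.

\begin{thm}\label{thm:Esscher}
Let $V_n\in\V$, $t_n\to\infty$ and $\sup_n|z_n|<\infty$. Put $\beta_n=\beta_{V_n}$. The following hold under $\Q^{V_n,t_n}_{z_n}$.

\noindent{\rm(1$\cc$)} If $\beta_nt_n\to\bar\beta\in[0,\infty)$, then $(t_n^{-1/2}W_{st_n})_{0\leq s\leq1}$ converges in law in $C([0,1],\R^2)$. The limit starts at $0$, and its law at times $0<s_1<\cdots<s_k=1$ is
\begin{equation}\label{fdd1}
k^{\bar\beta}_{s_1}(\d y_1)\prod_{j=2}^k\cS^{\bar\beta}_{s_j-s_{j-1}}(y_{j-1},\d y_j).
\end{equation}
{\rm(2$\cc$)} If $\beta_nt_n\to\infty$ and $\beta_n\to0$, then $(\beta_n^{1/2}W_{s/\beta_n})_{s\geq0}$ converges in law in $C([0,\infty),\R^2)$. The limit starts at $0$, and its law at times $0<s_1<\cdots<s_k$ is
\begin{equation}\label{fdd2}
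2\pi\e^{-s_k}G_1(y_k)\,\nu^1_{s_1}(\d y_1)\prod_{j=2}^k\cS^1_{s_j-s_{j-1}}(y_{j-1},\d y_j).
\end{equation}
\end{thm}

The limit in (1$\cc$) is Brownian motion if $\bar\beta=0$, and otherwise it has the transition kernels of \cite{CM}. The limit in (2$\cc$) has the ground-state transition kernels of \cite{C:BES}. By \eqref{scaling}, part (1$\cc$) covers the first three lines of Corollary~\ref{cor:regimes}, and part (2$\cc$) covers the fourth. In particular, the limit is still Brownian motion in the second line, although the normalizing constant diverges.

\section{Uniform estimates of ground states}\label{sec:ground}
In this section and the next, $V\in\V$, and we abbreviate $\beta=\beta_V$. We use Harnack's inequality in the following form \cite[Section~C.1]{Simon82}: if $u\geq0$ solves $\frac12\Delta u+Uu=0$ on $\R^2$ with $|U|\leq2M$, then $\sup_{|z|\leq R}u\leq C(R)\inf_{|z|\leq R}u$.

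\subsection{Logarithmic potentials}
The kernel $G_q(z)=\pi^{-1}K_0(\sqrt{2q}|z|)$ is analytic in $q\notin(-\infty,0]$. Define $D_q$ by
\[
G_q=\ell(q)+\kappa+D_q,\qquad D_0=0.
\]
For $|\arg q|\leq3\pi/4$, $r\in(0,1)$ and $p\in\{1,2\}$, we have
\begin{equation}\label{kernel}
\begin{gathered}
|D_q(z)|\leq C|q|^{r/2}|z|^r,\qquad \|G_q\|_{L^p}\leq C|q|^{-1/p},\\
\|G_q(\cdot-z)-G_q\|_{L^p}\leq C|q|^{-1/p+r/2}|z|^r.
\end{gathered}
\end{equation}
The first two bounds follow from the behavior of $K_0$ at $0$ and $\infty$. The third follows from $\|\nabla G_q\|_{L^1}\leq C|q|^{-1/2}$ for $p=1$, and from Plancherel's identity for $p=2$.

For $\sigma\in(0,\delta)$, let $X_\sigma$ be the Banach space of continuous complex functions with $\|u\|_{(\sigma)}=\sup|u|/w^\sigma<\infty$. Since $|z-y|\leq w(z)w(y)$, the first bound in \eqref{kernel} gives
\begin{equation}\label{Dbound}
\|D_q\{Vu\}\|_{(r)}\leq C|q|^{r/2}\|u\|_{(\sigma)}\quad\text{if }r>0\text{ and }r+\sigma\leq\delta.
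\end{equation}
We give $\V$ the weak-$*$ topology of $L^\infty$, in which it is compact and metrizable. Let $\beta'_V\in[0,\beta_V]$ be the second max--min value of $H_V$.

\begin{lem}\label{lem:compact}
Let $\sigma\in(0,\delta)$ and $r=(\delta-\sigma)/2$.

\noindent{\rm(1$\cc$)} The set $\{\K_Vu;V\in\V,\|u\|_{(\sigma)}\leq1\}$ is relatively compact in $X_\sigma$, and
\begin{equation}\label{logasymp}
|\K_Vu(z)-\la Vu\ra\kappa(z)|\leq C|z|^{-r}\|u\|_{(\sigma)},\quad|z|\geq1.
\end{equation}
{\rm(2$\cc$)} If $V_n\to V$ in $\V$ and $u_n\to u$ in $X_\sigma$, then $\la V_nu_n\ra\to\la Vu\ra$ and $\K_{V_n}u_n\to\K_Vu$ pointwise. Moreover, $\beta_{V_n}\to\beta_V$ and $\beta'_{V_n}\to\beta'_V$.
\end{lem}

\begin{proof}
(1$\cc$) Let $\|u\|_{(\sigma)}\leq1$ and $|z|\geq1$. Considering $|y|\leq|z|/2$ and $|y|>|z|/2$ separately gives
\[
|\kappa(z-y)-\kappa(z)|\leq C|z|^{-r}w(y)^{2r}+\log^+\frac1{|z-y|}.
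\]
The first term contributes $\O(|z|^{-r})$ when integrated against $|V|w^\sigma$. By H\"older's inequality with $p=\delta/(\sigma+r)>1$, the second contributes at most $Cw(z)^\sigma\|V\|_{L^p(B(z,1))}\leq Cw(z)^{\sigma-\delta/p}=Cw(z)^{-r}$. This proves \eqref{logasymp}. Also $|\nabla\K_Vu|\leq\pi^{-1}|\cdot|^{-1}\star|Vu|\leq Cw^\sigma$. Hence $|\K_Vu|\leq C(1+\log w)$, and the Arzel\`a--Ascoli theorem gives the compactness.

(2$\cc$) The first two limits hold because $\int_{|y|>R}|V_n|w^\sigma\log w\to0$ uniformly in $n$ as $R\to\infty$. Let $U_n=V_n-V$, and let $\epsilon_n$ be the Hilbert--Schmidt norm of $(1-\frac12\Delta)^{-1/2}U_n(1-\frac12\Delta)^{-1/2}$. Then $\epsilon_n^2=\la U_n(G_1^2\star U_n)\ra$. This tends to zero, since $G_1^2\star U_n\to0$ pointwise and boundedly, and the $|U_n|$ are bounded with uniformly small tails. We have $|\la U_nf^2\ra|\leq\epsilon_n\la f^2+\frac12|\nabla f|^2\ra$ for real $f\in H^1$, so the max--min values converge.
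\end{proof}

\subsection{Coercivity at zero energy}
\begin{lem}\label{lem:zero}
Suppose $\beta_V=0$ and $\sigma\in(0,\delta)$. The space of $u\in X_\sigma$ for which $u-\K_Vu$ is constant is spanned by one positive function $\psi$ with $\psi(0)=1$. With $\fc=\psi-\K_V\psi$ and $\fm=\la V\psi\ra$, either $\fm<0$, or $\fm=0$ and $\fc>0$.
\end{lem}

Since $-\frac12\Delta\kappa$ is the Dirac mass, Liouville's theorem shows that this space consists exactly of the solutions of $H_Vu=0$ in $X_\sigma$. Together with \eqref{logasymp}, the lemma thus justifies the definitions in Section~\ref{sec:results}.

\begin{proof}
By the Allegretto--Piepenbrink theorem \cite[Section~C.8]{Simon82}, $\beta_V=0$ implies that $H_Vh=0$ has a continuous solution $h>0$ on $\R^2$. We first show that $\inf h>0$. Let $T$ be the hitting time of the closed unit disc. As $\e^{A_V(t)}h(W_t)$ is a positive local martingale, Jensen's inequality gives
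\[
h(z)\geq\E_z[\e^{A_V(T)}h(W_T)]\geq\Big(\min_{|y|\leq1}h(y)\Big)\exp\big(-\E_z[A_{|V|}(T)]\big).
\]
In complex notation, the Green's function of the exterior of the disc is
\[
\frac1\pi\log\frac{|1-z\bar y|}{|z-y|}\leq\frac1\pi\log\Big(|y|+\frac{|y|^2}{|z-y|}\Big)\leq C\Big(\log w(y)+\log^+\frac1{|z-y|}\Big).
\]
So $\E_z[A_{|V|}(T)]\leq C$, and $\inf h>0$.

Next, a real solution $u$ of $H_Vu=0$ with $\liminf_{|z|\to\infty}u(z)\geq0$ is nonnegative. Otherwise $a=\sup(-u/h)>0$ is attained, and $ah+u$ is a nonnegative solution with a zero. By Harnack's inequality, $u=-ah\leq-a\inf h$, a contradiction.

Let $u\neq0$ be a real element of the space, and let $c=u-\K_Vu$ and $m=\la Vu\ra$. By \eqref{logasymp}, $u=c+m\kappa+o(1)$ at infinity. If $c=m=0$, the previous paragraph applies to $\pm u$, which is impossible. So, after a change of sign, either $m<0$, or $m=0$ and $c>0$. Then $u\geq0$, and $u>0$ by Harnack's inequality. Evaluation at $0$ is therefore injective, and the space has dimension at most one. It is not trivial by the Fredholm alternative: either $I-\K_V$ has a kernel, or $(I-\K_V)^{-1}1$ exists.
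\end{proof}

\begin{lem}\label{lem:coercive}
For each $\sigma\in(0,\delta)$, there exists $\eta>0$ such that, whenever $\beta_V\leq\eta$,
\[
\|u\|_{(\sigma)}\leq C\big(\|u-\K_Vu\|_{(\sigma)}+|\la Vu\ra|\big),\quad u\in X_\sigma.
\]
\end{lem}

\begin{proof}
If not, there are $V_n\in\V$ and $u_n$ with $\beta_{V_n}\to0$, $\|u_n\|_{(\sigma)}=1$, $u_n-\K_{V_n}u_n\to0$ and $\la V_nu_n\ra\to0$. By Lemma~\ref{lem:compact}, along a subsequence, $V_n\to V$ with $\beta_V=0$, and $u_n\to u$ in $X_\sigma$. Then $u\neq0$, $u=\K_Vu$ and $\la Vu\ra=0$. This contradicts Lemma~\ref{lem:zero}.
\end{proof}

\subsection{Small eigenvalues}
Whether $\beta$ is zero or positive, the ground state satisfies
\begin{equation}\label{psieq}
\psi=\fc+\K_V\psi+D_\beta\{V\psi\}.
\end{equation}

\begin{prop}\label{prop:ground}
Fix $\sigma\in(0,\delta)$. For every sufficiently small $\eta\in(0,1/2)$, the following hold.

\noindent{\rm(1$\cc$)} For all $V\in\V$, $\|\psi\|_{(\sigma)}\leq C$ and $\inf_{|z|\leq R}\psi\geq1/C(R)$. If $\beta\geq\eta$, then $\|\psi\|_\infty\leq C(\eta)$.

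\noindent{\rm(2$\cc$)} If $\beta\leq\eta$, then $|\fc|+|\fm|\asymp1$. If $\fm<0$, then $b_V\geq1/C$ and $|\fm|\asymp1/\log(2+b_V)$.

\noindent{\rm(3$\cc$)} If $0<\beta\leq\eta$, then $\fm\asymp1/\log\beta^{-1}$, and
\[
\frac{\la\psi\ra}{\la\psi^2\ra}=\frac{2\pi}\fm\big[1+\O(\beta^{\sigma/2})\big],\qquad \frac{\la\psi g\ra}{\la\psi\ra}=\beta G_\beta\{g\}(0)+\O(\beta^{\sigma/2}).
\]
{\rm(4$\cc$)} There exists $\rho_0<1$ such that $\beta'_V\leq\rho_0\beta_V$ for all $V\in\V$.
\end{prop}

\begin{proof}
(1$\cc$) and (2$\cc$). The lower bound on $\psi$ is Harnack's inequality. If $\beta\geq\eta$, then $\psi\leq\|\psi\|_\infty G_\eta\{|V|\}$, and $G_\eta\{|V|\}\leq1/2$ outside a disc that does not depend on $V$. So the maximum of $\psi$ is attained in this disc, and Harnack's inequality bounds it.

Let $\beta\leq\eta$. Apply Lemma~\ref{lem:coercive} to \eqref{psieq}, and absorb the last term by \eqref{Dbound}. For small $\eta$, this gives $\|\psi\|_{(\sigma)}\leq\|\psi\|_{(\sigma/2)}\leq C(|\fc|+|\fm|)$. Conversely, the definition of $\fm$ and \eqref{psieq} at $z=0$ give $|\fc|+|\fm|\leq C\|\psi\|_{(\sigma)}$. Hence $\psi/w^\sigma\leq Cw^{-\sigma/2}\|\psi\|_{(\sigma)}$, so the supremum of $\psi/w^\sigma$ is attained in a fixed disc. By Harnack's inequality, $|\fc|+|\fm|\asymp\|\psi\|_{(\sigma)}\asymp1$.

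If $\fm<0$, then \eqref{logasymp} at a point $z$ of large fixed modulus gives
\[
0<\psi(z)\leq\fc+|\fm|\pi^{-1}\log|z|+\tfrac12(|\fc|+|\fm|).
\]
So $\fc\geq-C|\fm|$, that is, $b_V\geq1/C$. Since $\fc=\fm\,\ell(b_V)$ whenever $\fm\neq0$, the estimates of $\fm$ in (2$\cc$) and (3$\cc$) follow.

(3$\cc$) Take $r\in(\sigma,\delta)$. By (1$\cc$) with $\delta-r$ in place of $\sigma$, $\la|V|\psi w^r\ra\leq C$. Since $\psi=G_\beta\{V\psi\}$, \eqref{kernel} and Minkowski's inequality give
\begin{equation}\label{psiG}
\|\psi/\fm-G_\beta\|_{L^p}\leq C\beta^{-1/p+r/2}\log\beta^{-1}\leq C\beta^{-1/p+\sigma/2},\quad p=1,2.
\end{equation}
Now use $\la\psi\ra=\fm/\beta$ and $\la G_\beta^2\ra=1/(2\pi\beta)$.

(4$\cc$) Suppose that $0<\beta\leq\eta$ and $\beta'=\beta'_V\geq\beta/2$. Let $\psi'$ be a real eigenfunction for $\beta'$ orthogonal to $\psi$, and let $\fm'=\la V\psi'\ra$. The analogue of \eqref{psieq} holds for $\psi'$, with constant $\fm'\ell(\beta')$. As above, Lemma~\ref{lem:coercive} gives $\|\psi'\|_{(\delta-r)}\leq C|\fm'|\log\beta^{-1}$. Thus $\fm'\neq0$, and \eqref{psiG} holds for $\psi',\fm',\beta'$. Since $G_{\beta'}\geq G_\beta$, we get
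\[
0=\frac{\la\psi\psi'\ra}{\fm\fm'}\geq\frac1{2\pi\beta}-C\beta^{-1+\sigma/2},
\]
which is false for small $\eta$. On the compact set $\{V\in\V;\beta_V\geq\eta\}$, the ratio $\beta'_V/\beta_V$ is continuous by Lemma~\ref{lem:compact}, and it is less than $1$ because $\beta_V$ is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Take $\sigma\in(2\alpha,\delta)$. By Lemma~\ref{lem:compact} and homogeneity, the norm of $\K_V$ on $X_\sigma$ is at most $C\|V\|_\V$. So the series $\fs(V)$ and $h=\sum_{k\geq0}\K_V^k1=1+\O(\|V\|_\V)$ converge geometrically. Also $\beta\leq\|V\|_\infty$ is small. By \eqref{psieq}, \eqref{Dbound} and the bound $\|\psi\|_{(\delta-\sigma)}\leq C$,
\[
\psi=\fc\,h+\O(\beta^{\sigma/2})\quad\text{in }X_\sigma.
\]
Evaluation at $0$ shows that $\fc\to1$ as $\|V\|_\V\to0$, and then $\psi\to1$ in $X_\sigma$. Integration against $V$ gives $\fs(V)=\fm/\fc+\O(\beta^{\sigma/2})$. If $\beta=0$, then $\fs(V)=\fm/\fc\leq0$. If $\beta>0$, then $\fm/\fc=1/\ell(\beta)$. Hence $\fs(V)>0$, $\fs(V)\sim\fm$, and $1/\fs(V)=\ell(\beta)+\O(\beta^{\sigma/2}\log^2\beta)$. Exponentiating completes the proof.
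\end{proof}

\section{Asymptotics of the Feynman--Kac formulas}\label{sec:FK}
\subsection{Bounds for the leading term}
The definition of $\nu$ gives $\nu(x)\sim1/\log x^{-1}$ as $x\to0$, and
\begin{equation}\label{nuLap}
\int_0^\infty\e^{-qt}\nu^b_t\{g\}\d t=\frac{G_q\{g\}(0)}{\log(q/b)},\quad q>b.
\end{equation}
Substituting $xy=\e^u$ in \eqref{def:N}, we find
\[
N(x)=\int_\R\frac{\exp(-\e^u)\,\d u}{\pi^2+(u-\log x)^2},\qquad
-xN'(x)=\int_\R\frac{\e^u\exp(-\e^u)\,\d u}{\pi^2+(u-\log x)^2}\leq\frac C{1+\log^2x}.
\]
Hence $N(0)=1$ and $1/N(x)=\log x+\O(1)$ as $x\to\infty$. In particular, $N(x)\asymp1/\log(2+x)$ and $\nu(x)\asymp\e^x/\log(2+1/x)$ for all $x>0$. Next, $\nu'(x)=\e^x-N'(x)$ gives
\[
N^b_t\{g\}=\int_0^\infty b\e^{-bs}P_{t+s}\{g\}(0)\d s+\int_0^tbN'(bs)P_{t-s}\{g\}(0)\d s.
\]
We have $|P_{t+s}\{g\}(0)-P_t\{g\}(0)|\leq C\min(1,|s|/t)$ for $s>-t$. Combining this with the bound on $xN'(x)$ yields
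\begin{align}
N^b_t\{g\}&=N(bt)P_t\{g\}(0)+\O\big(\log^{-2}(2+bt)\big),\label{Nslow}\\
\nu^b_t\{g\}&=\nu(bt)P_t\{g\}(0)+\O\big(\log^{-2}(bt)\big)\quad\text{if }bt\leq1/2.\label{nuslow}
\end{align}
In particular, $|N^b_t\{g\}|\leq CN(bt)\leq C$.

\begin{lem}\label{lem:Z}
Let $\sigma$ and $\eta$ be as in Proposition~\ref{prop:ground}. If $0<\beta\leq\eta$, then
\begin{equation}\label{Zsmall}
Z^V_t\{g\}=\frac{2\pi}\fm(1+\epsilon_1)\big(\nu^\beta_t\{g\}+\epsilon_2\e^{\beta t}\big),
\end{equation}
where $\epsilon_1,\epsilon_2=\O(\beta^{\sigma/2})$ do not depend on $t$, and $\epsilon_2=0$ for $g\equiv1$. For all $V\in\V$ and $t>0$,
\begin{equation}\label{Zupper}
|Z^V_t\{g\}|\leq C\e^{\beta t}\log(2+t+t^{-1}),\qquad|\fm Z^V_t\{g\}|\leq C\e^{\beta t}.
\end{equation}
For $t\geq2$, we have $Z^V_t\{1\}\geq\e^{\beta t}/C$ if $\fm\geq0$, and $Z^V_t\{1\}\geq1/(C\log t)$ if $\fm<0$.
\end{lem}

\begin{proof}
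Formula \eqref{Zsmall} restates Proposition~\ref{prop:ground} (3$\cc$). For $0<\beta\leq\eta$, the bounds follow from it and from
\[
\frac{\nu(\beta t)}\fm\asymp\frac{\e^{\beta t}\log\beta^{-1}}{\log(2+(\beta t)^{-1})}.
\]
For $\beta>\eta$, Proposition~\ref{prop:ground} (1$\cc$) gives $\fm\leq C$, $\la\psi\ra=\fm/\beta\leq C$ and $\la\psi^2\ra\geq1/C$. Also $\la\psi\ra/\la\psi^2\ra\geq1/\|\psi\|_\infty$. So $\la\psi\ra/\la\psi^2\ra\asymp1$, which suffices. For $\fm=0$, use $\fc\asymp1$. For $\fm<0$, use $|Z^V_t\{g\}|\leq CZ^V_t\{1\}$ and $Z^V_t\{1\}\asymp\log(2+b_V)/\log(2+b_Vt)$.
\end{proof}

\subsection{Proof of the uniform formula}
\begin{proof}[Proof of \eqref{main:near}]
Let $K=4/(1-\rho_0)$, and let $t_0$ be a large constant. For $t\leq t_0$, the bound follows from $|P^V_t\{g\}|\leq\e^{Mt_0}$, \eqref{Zupper} and $\|\psi\|_{(\sigma)}\leq C$. So assume $t\geq t_0$. Step~1 treats $\beta t\geq K\log t$, and Steps~2--4 treat the opposite case.
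\medskip

\noindent{\bf Step 1.} Suppose $\beta t\geq K\log t$, and put $\Pi f=\psi\la\psi f\ra/\la\psi^2\ra$. From $\psi=\e^{-\beta}P^V_1\{\psi\}$ we get $\|\psi\|_\infty\leq C\|\psi\|_{L^2}$. Also $\la\psi\ra=\fm/\beta\leq M\|\psi\|_\infty/\beta$. Hence
\[
\|\Pi\|_{L^2\to L^\infty}\leq C,\qquad\|\Pi\|_{L^\infty\to L^\infty}=\frac{\|\psi\|_\infty\la\psi\ra}{\la\psi^2\ra}\leq\frac C\beta\leq Ct.
\]
Duhamel's formula and $\Pi P^V_t=\e^{\beta t}\Pi$ give
\[
P^V_t\{g\}-\e^{\beta t}\Pi g=(I-\Pi)P_t\{g\}+\int_0^t(I-\Pi)P^V_s\{VP_{t-s}\{g\}\}\d s.
\]
The function $VP_{t-s}\{g\}$ is bounded by $C$ in $L^2$ and in $L^\infty$. So the integrand is at most $C\e^{\rho_0\beta s}$ in $L^\infty$. This is immediate for $s\leq1$, and for $s\geq1$ it follows from Proposition~\ref{prop:ground} (4$\cc$) and $\|P^V_1\|_{L^2\to L^\infty}\leq C$. The term of $\psi Z^V_t\{g\}$ that contains $N^\beta_t\{g\}$ is $\O(t)$. Thus, by the choice of $K$,
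\begin{equation}\label{step1}
\|P^V_t\{g\}-\psi Z^V_t\{g\}\|_\infty\leq Ct\e^{\rho_0\beta t}\leq Ct^{-1}\e^{(1+\rho_0)\beta t/2}.
\end{equation}

\noindent{\bf Step 2.} From now on $\beta t\leq K\log t$, so $\beta\leq\eta$ if $t_0$ is large. We write $A\lesssim B$ for $A\leq C(\log t)^CB$. Let $\Gamma$ be the upward oriented contour
\[
\Gamma=\{\beta+t^{-1}+\tau\e^{\pm3\pi\mathrm i/4};\tau\geq0\},
\]
and let $\Omega$ be the closed region to its right. Points $q\in\Omega$ satisfy $|\arg q|\leq3\pi/4$ and lie at distance at least $1/(Ct)$ from $(-\infty,\beta]$. Using the $L^2$-resolvent, define
\[
u_q=G_q\{g\}+(q-H_V)^{-1}(VG_q\{g\}).
\]
Then $u_q=G_q\{g\}+G_q\{Vu_q\}$. Since $\|Vu_q\|_{L^2}\leq Ct/|q|$, \eqref{kernel} shows that $u_q$ is bounded, continuous in $z$ and analytic in $q$, with
\begin{equation}\label{crude}
\|u_q\|_\infty\leq Ct^{3/2}|q|^{-1},\quad q\in\Omega.
\end{equation}
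For real $q>M$, the equation for $u_q$ has only one bounded solution. So, by Duhamel's formula, $u_q(z)$ is the Laplace transform of $s\mapsto P^V_s\{g\}(z)$.

Let $\widehat Z(q)$ be the Laplace transform of $s\mapsto Z^V_s\{g\}$. Put
\[
d(q)=\fc-\fm\,\ell(q),\qquad F(q)=G_q\{g\}(0)/d(q).
\]
If $\fm\neq0$, then $d(q)=\frac\fm{2\pi}\log(q/b_V)$. By \eqref{nuLap} and \eqref{Zsmall},
\begin{equation}\label{Zhat}
\widehat Z(q)=\begin{cases}
(1+\epsilon_1)\Big[F(q)+\dfrac{2\pi\epsilon_2}{\fm(q-\beta)}\Big],&\fm>0,\\[2mm]
F(q),&\fm=0,\\[1mm]
F(q)+\dfrac{2\pi b_VG_{b_V}\{g\}(0)}{|\fm|(q-b_V)},&\fm<0.
\end{cases}
\end{equation}
In the last case, the poles at $b_V$ cancel. Both transforms are therefore analytic near $\Omega$ and decay at least like $1/|q|$ in $\Omega$. Laplace inversion gives
\begin{equation}\label{inversion}
P^V_t\{g\}(z)-\psi(z)Z^V_t\{g\}=\frac1{2\pi\mathrm i}\int_\Gamma\e^{qt}\big[u_q(z)-\psi(z)\widehat Z(q)\big]\d q.
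\end{equation}

We next bound $d$ from below on $\Gamma$. If $\fm>0$, then $|q/b_V-1|\geq1/(Ct\beta)\geq1/(C\log t)$. If $\fm<0$, then $\operatorname{Re}q\leq1/t\leq b_V/2$, so $|q/b_V-1|\geq1/2$. In all cases, it follows that $|\fm|\leq C|d(q)|\log t$. Since $1\asymp|\fc|+|\fm|\leq|d(q)|+|\fm|(1+|\ell(q)|)$, we obtain
\begin{equation}\label{dbound}
1/|d(q)|\leq C(1+|\ell(q)|)\log t,\quad q\in\Gamma.
\end{equation}
Hence $|F(q)|\lesssim t$ on $\Gamma$. Use $\beta^{\sigma/2}/\fm\lesssim t^{-\sigma/2}$ when $\fm>0$, and $|\fm|b_V\geq1/C$ when $\fm<0$. Then \eqref{Zhat} gives
\begin{equation}\label{ZF}
|\widehat Z(q)-F(q)|\lesssim t^{1-\sigma/2},\quad q\in\Gamma.
\end{equation}

\noindent{\bf Step 3.} Let $\Gamma_0$ be the part of $\Gamma$ with $\tau\leq t^{-1}\log^2t$. For $q\in\Gamma_0$, we have $|q|+\beta\lesssim t^{-1}$ and $|\ell(q)|+1/|d(q)|\lesssim1$. We claim that
\begin{equation}\label{apriori}
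\|v\|_{(\sigma)}\lesssim\|v-G_q\{Vv\}\|_{(\sigma)},\quad v\in X_\sigma,\ q\in\Gamma_0.
\end{equation}
Put $f=v-G_q\{Vv\}$ and $r=\min(\sigma,\delta-\sigma)$. Then $v-\K_Vv=f+\ell(q)\la Vv\ra+D_q\{Vv\}$. By Lemma~\ref{lem:coercive} and \eqref{Dbound},
\begin{equation}\label{apriori1}
\|v\|_{(\sigma)}\lesssim\|f\|_{(\sigma)}+|\la Vv\ra|+t^{-r/2}\|v\|_{(\sigma)}.
\end{equation}
To bound $\la Vv\ra$, we test against the ground state. By \eqref{psieq},
\begin{equation}\label{residual}
\psi-G_q\{V\psi\}=d(q)+E_q,\qquad E_q=(D_\beta-D_q)\{V\psi\}.
\end{equation}
By \eqref{Dbound} and Proposition~\ref{prop:ground} (1$\cc$), $\|E_q\|_{(r)}\lesssim t^{-r/2}$ and $\|E_q\|_{(\sigma)}\lesssim t^{-\sigma/2}$. The symmetry of $G_q$ gives
\[
\la V\psi f\ra=\big\la Vv\,(\psi-G_q\{V\psi\})\big\ra=d(q)\la Vv\ra+\la VvE_q\ra.
\]
Since $\la|V|\psi w^\sigma\ra\leq C$ and $\sigma+r\leq\delta$, it follows that $|\la Vv\ra|\lesssim\|f\|_{(\sigma)}+t^{-r/2}\|v\|_{(\sigma)}$. Insert this in \eqref{apriori1}. For large $t_0$, the terms with $t^{-r/2}$ are absorbed, and \eqref{apriori} follows.
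\medskip

\noindent{\bf Step 4.} Take $v=u_q-F(q)\psi$ for $q\in\Gamma_0$. By \eqref{residual},
\[
v-G_q\{Vv\}=G_q\{g\}-G_q\{g\}(0)-F(q)E_q.
\]
The norm of the right-hand side in $X_\sigma$ is $\lesssim t^{1-\sigma/2}$, by \eqref{kernel} with $p=1$ and the bounds on $F$ and $E_q$. So \eqref{apriori} and \eqref{ZF} give $\|u_q-\psi\widehat Z(q)\|_{(\sigma)}\lesssim t^{1-\sigma/2}$ on $\Gamma_0$. On the rest of $\Gamma$, this norm is at most $Ct^{5/2}$, by \eqref{crude} and \eqref{ZF}. Since $|\e^{qt}|=\e^{\beta t+1-\tau t/\sqrt2}$, \eqref{inversion} yields
\[
\|P^V_t\{g\}-\psi Z^V_t\{g\}\|_{(\sigma)}\lesssim\e^{\beta t}\big(t^{-\sigma/2}+t^{3/2}\e^{-(\log t)^2/\sqrt2}\big).
\]
Finally, $\e^{\beta t}\leq t^{K(1-\rho)}\e^{\rho\beta t}$. Choose $\rho\in[(1+\rho_0)/2,1)$ with $K(1-\rho)<\sigma/2-\alpha$. Together with \eqref{step1}, this proves \eqref{main:near}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
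Use \eqref{main:near} with an exponent $\alpha'\in(\alpha,\sigma/2)$. Part (2$\cc$) then follows from the lower bounds in Lemma~\ref{lem:Z} and Proposition~\ref{prop:ground} (1$\cc$).

For \eqref{main:global}, insert \eqref{main:near} in $P^V_t\{g\}=P_t\{g\}+\int_0^tP_s\{VP^V_{t-s}\{g\}\}\d s$. The function $|V|w^\sigma$ is bounded by $C$ in $L^1$ and in $L^{\delta/\sigma}$. So the error is at most
\[
C\e^{\rho\beta t}\int_0^t\min(s^{-1},s^{-\sigma/\delta})(t-s)^{-\alpha'}\d s.
\]
The integral is $\O(t^{-\alpha'}\log t)$ for $t\geq2$ and $\O(t^{1-\sigma/\delta-\alpha'})$ for $t\leq2$. Both are $\O(t^{-\alpha})$ if $\alpha'$ is close enough to $\alpha$.

For (3$\cc$), let $U$ be the indicator of $\{R\leq|z|\leq2R\}$, where $R>1$. Put $\theta=\theta_0t^{-\delta/2}$ and $V=-\theta t^{-1}U(\cdot/\sqrt t)$. If $\theta_0=\theta_0(R)>0$ is small, then $V\in\V$ for all $t\geq1$. Clearly $P^V_t\{1\}(0)\leq1$. The definition \eqref{def:Z} is covariant under scaling, so $Z^V_t\{1\}=Z^{-\theta U}_1\{1\}$. By the proof of Proposition~\ref{prop:weak}, the ground state of $-\theta U$ is $1+\O_R(\theta)$ on the support of $U$. Its constants are therefore
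\[
\fm=-\theta\la U\ra+\O_R(\theta^2),\qquad \fc=1+\theta\la\kappa U\ra+\O_R(\theta^2).
\]
As $1/N(x)=\log x+\O(1)$, we have $1/Z_1^{-\theta U}\{1\}=\fc+\O(|\fm|)$ for small $\theta$, with a universal constant. Since $\la\kappa U\ra\leq-\pi^{-1}\la U\ra\log R$, a large fixed $R$ gives $Z^V_t\{1\}\geq1+\theta$ for all large $t$.
\end{proof}

\section{Scaling limits}\label{sec:limits}
\subsection{Near and distant initial conditions}
Put $\chi=(4+\delta)/(4+2\delta)\in(\frac12,1)$.

\begin{lem}\label{lem:far}
Let $V\in\V$.

\noindent{\rm(1$\cc$)} If $|f|\leq|V|w^{\delta/4}$, $|x|\geq1$ and $s>0$, then
\begin{equation}\label{heat}
|P_s\{f\}(x)-\la f\ra P_s(x)|\leq C|x|^{-2-\delta/4}\big[1+(|x|^2/s)^\chi\big].
\end{equation}
{\rm(2$\cc$)} If $a\in(0,1]$, $T\geq2$ and $|x|\geq\max(1,a\sqrt T)$, then
\begin{equation}\label{far}
\Big|P^V_T\{g\}(x)-P_T\{g\}(x)-\int_0^TP_s(x)\,\fm Z^V_{T-s}\{g\}\d s\Big|\leq Ca^{-3}T^{-\delta/10}\e^{\beta_VT}.
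\end{equation}
Under the same conditions on $a$ and $x$, for all $T>0$,
\begin{equation}\label{twosided}
\e^{-Ca^{-3}}\leq P^V_T\{1\}(x)\leq Ca^{-3}\e^{\beta_VT}.
\end{equation}
\end{lem}

\begin{proof}
(1$\cc$) For $|y|\leq|x|/2$, we have $|P_s(x-y)-P_s(x)|\leq C|y||x|^{-3}\leq C|y|^{\delta/4}|x|^{-2-\delta/4}$. Let $f_1$ be the restriction of $|f|$ to $\{|y|>|x|/2\}$. Then $\la f_1\ra P_s(x)\leq C|x|^{-2-\delta/4}$, and H\"older's inequality gives
\[
P_s\{f_1\}(x)\leq Cs^{-\chi}\|f_1\|_{L^{1/\chi}}\leq Cs^{-\chi}|x|^{\delta/4-\delta\chi}=Cs^{-\chi}|x|^{2\chi-2-\delta/4}.
\]

(2$\cc$) For $s\leq T$, the right-hand side of \eqref{heat} is at most $Ca^{-3}T^{-1-\delta/8}(T/s)^\chi$. Apply this to a constant multiple of $V\psi$. Then \eqref{far} follows from \eqref{main:global} with $\alpha=\delta/10$ and the first bound in \eqref{Zupper}.

The bounds in \eqref{twosided} are trivial for $T\leq2$. For $T\geq2$, the upper bound follows from \eqref{far}, the second bound in \eqref{Zupper}, and $P_s(x)\leq C|x|^{-2}$. The lower bound follows from Jensen's inequality, since \eqref{heat} with $f=|V|$ gives $\E_x[A_{|V|}(T)]\leq Ca^{-3}$.
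\end{proof}

\begin{prop}\label{prop:limits}
Let $V_n\in\V$, $T_n\to\infty$ and $\beta_{V_n}T_n\to\bar\beta\in[0,\infty)$. Put $g_n=g(\cdot/\sqrt{T_n})$. For fixed $t,R,a>0$, uniformly in $g$,
\begin{align}
P^{V_n}_{tT_n}\{g_n\}(z)\big/P^{V_n}_{T_n}\{1\}(z)&\to k^{\bar\beta}_t\{g\}&&\text{uniformly in }|z|\leq R,\label{lim:near}\\
P^{V_n}_{tT_n}\{g_n\}(\sqrt{T_n}\,y)&\to\cS^{\bar\beta}_t\{g\}(y)&&\text{uniformly in }|y|\geq a.\label{lim:far}
\end{align}
\end{prop}

\begin{proof}
Write $\fm_n$ for the constant $\fm$ of $V_n$. We show that, for each $t>0$ and uniformly in $g$,
\begin{equation}\label{lim:Z}
Z^{V_n}_{tT_n}\{g_n\}\big/Z^{V_n}_{T_n}\{1\}\to k^{\bar\beta}_t\{g\},\qquad\fm_nZ^{V_n}_{tT_n}\{g_n\}\to2\pi\nu^{\bar\beta}_t\{g\}.
\end{equation}
We may assume that the sign of $\fm_n$ is constant. If $\fm_n\leq0$, then $\bar\beta=0$. The case $\fm_n=0$ is immediate. If $\fm_n<0$, then $b_{V_n}T_n\to\infty$, and \eqref{lim:Z} follows from \eqref{Nslow} and $N(x)\sim1/\log x$.

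If $\fm_n>0$, put $b_n=\beta_{V_n}T_n$. By \eqref{Zsmall} and scaling,
\[
Z^{V_n}_{tT_n}\{g_n\}=\frac{2\pi+o(1)}{\fm_n}\,\nu^{b_n}_t\{g\}+o(1),
\]
while $Z^{V_n}_{T_n}\{1\}\geq1/C$. For $\bar\beta>0$, Scheff\'e's lemma gives $b_n\nu'(b_ns)\to\bar\beta\nu'(\bar\beta s)$ in $L^1(0,t)$. For $\bar\beta=0$, use \eqref{nuslow} and $\nu(x)\sim1/\log x^{-1}$. This proves \eqref{lim:Z}.

Now \eqref{lim:near} follows from \eqref{main:ratio} and the first limit in \eqref{lim:Z}. Also, \eqref{lim:far} follows from \eqref{far} and the second limit in \eqref{lim:Z} by dominated convergence, using \eqref{Zupper} and $P_s(y)\leq Ca^{-2}$.
\end{proof}

\subsection{Application to rescaled occupation functions}
\begin{proof}[Proof of Theorem~\ref{thm:rescaled}]
By \eqref{scaling}, \eqref{main:near}, \eqref{Zsmall} and Proposition~\ref{prop:weak}, for all $t>0$,
\begin{equation}\label{ueps}
u_\vep(t,\vep z)=\frac{2\pi+o(1)}{\fs(V^\vep)}\,\nu^{\beta_\vep}_t\{g\}+\big[o(1)+\O(\vep^{2\alpha}t^{-\alpha})\big]\e^{\beta_\vep t}.
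\end{equation}
Here the $o(1)$ terms do not depend on $t$, and the estimate is locally uniform in $z$. For fixed $t$, Lemma~\ref{lem:Z} gives $\nu(\beta_\vep t)/\fs(V^\vep)\geq\e^{\beta_\vep t}/C$ for small $\vep$. This proves (1$\cc$).

For the asymptotics in (2$\cc$), integrate \eqref{ueps} and use \eqref{nuLap}. The error integrates to $o(1)$. The leading term is bounded below, because $2\pi/\fs(V^\vep)\sim\log(1/\beta_{V^\vep})$ and $\log(q/\beta_\vep)=\log(q\vep^2/\beta_{V^\vep})$. For fixed $\vep$, \eqref{main:near} shows that $\e^{-\beta_\vep t}u_\vep(t,\vep z)$ has a finite positive limit as $t\to\infty$. This gives the criterion for finiteness.

The first limit in (3$\cc$) is \eqref{lim:far} with $T_n=\vep_n^{-2}$, along any sequence $\vep_n\to0$. By \eqref{twosided} with $a=\min(1,|z|/\sqrt t)$, we have $|u_\vep(t,z)|\leq C(z)(1+t)^{3/2}\e^{\beta_\vep t}$ for $\vep\leq|z|$. So the Laplace transforms converge by dominated convergence.
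\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
In all three cases,
\begin{equation}\label{sexp}
\frac L\pi\,\fs(V^\vep)=\mu+a_1L^{-1/2}+a_2L^{-1}+\O_{\varphi,\mu,\lambda,\lambda'}(L^{-3/2}).
\end{equation}
In case (a), $e_2=\lim_{q\searrow0}\la\varphi G_q\{\varphi\}\ra$ is positive, since $\la\varphi G_q\{\varphi\}\ra$ is positive and decreasing in $q$. Then \eqref{sexp} follows from $\fs(V^\vep)=e_2\Lambda_\vep+e_3\Lambda_\vep^{3/2}+e_4\Lambda_\vep^2+\O_\varphi(\Lambda_\vep^{5/2})$. In cases (b) and (c), $\fs(V^\vep)=\Lambda_\vep+e_2\Lambda_\vep^2+\O_\varphi(\Lambda_\vep^3)$. For (c), this uses $\la\overline\varphi\,(\kappa\star\overline\varphi)\ra+\la\check\varphi\ra=e_2$, which holds because $\hat\varphi$ is orthogonal to radial functions.

Proposition~\ref{prop:weak} and \eqref{sexp} give \eqref{logbeta} and $2\pi/\fs(V^\vep)\sim2L/\mu$. The limits now follow from Theorem~\ref{thm:rescaled}. In the first two lines $\beta_\vep\to0$, and we use \eqref{nuslow} with $\nu(\beta_\vep t)\sim1/\log\beta_\vep^{-1}$. In the third line $\beta_\vep\to\bar\beta$. In the fourth line $\beta_\vep\to\infty$, and $\e^{-\beta_\vep t}\nu^{\beta_\vep}_t\{g\}=\beta_\vep G_{\beta_\vep}\{g\}(0)+\O(\e^{-\beta_\vep t})\to g(0)$.
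\end{proof}

\subsection{Convergence of the Esscher transforms}
The next identities ensure that no mass is lost in the limits.

\begin{lem}\label{lem:CK}
For $b,s,t>0$ and $g\geq0$, we have $\nu^b_s\{\cS^b_t\{g\}\}=\nu^b_{s+t}\{g\}$. Also $2\pi\nu^1_s\{G_1\}=\e^s$.
\end{lem}

\begin{proof}
For distinct $p,q>0$, the resolvent identity gives
\[
\la G_p\,G_q\{g\}\ra=\frac{G_p\{g\}(0)-G_q\{g\}(0)}{q-p},\qquad2\pi\la G_pG_q\ra=\frac{\log(q/p)}{q-p}.
\]
By \eqref{nuLap}, for $p,q>b$, the Laplace transform of $\nu^b_s\{\cS^b_t\{g\}\}$ in $(s,t)$ is therefore
\[
\frac1{\log(p/b)}\Big[\la G_p\,G_q\{g\}\ra+\frac{2\pi\la G_pG_q\ra G_q\{g\}(0)}{\log(q/b)}\Big]
=\frac1{q-p}\Big[\frac{G_p\{g\}(0)}{\log(p/b)}-\frac{G_q\{g\}(0)}{\log(q/b)}\Big].
\]
This is also the transform of $\nu^b_{s+t}\{g\}$. Similarly, the transform of $2\pi\nu^1_s\{G_1\}$ is $1/(q-1)$. All the functions involved are continuous for $s,t>0$, by dominated convergence after the time integrals are rescaled to $[0,1]$. So the identities hold everywhere.
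\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Esscher} (1$\cc$)]
{\bf Step 1.} We identify the finite-dimensional limits. Take $f_1,\dots,f_k\in C_c(\R^2\setminus\{0\})$, and write the expectation of $\prod_jf_j(t_n^{-1/2}W_{s_jt_n})$ by the Markov property. Apply \eqref{lim:far} to the intervals $[s_{j-1},s_j]$ for $j=k,\dots,2$, and then \eqref{lim:near} to $[0,s_1]$. This is legitimate because both limits are uniform in the terminal condition. We obtain vague convergence to \eqref{fdd1} on $(\R^2\setminus\{0\})^k$. The measure \eqref{fdd1} gives mass one to this set, by Lemma~\ref{lem:CK} if $\bar\beta>0$ and trivially if $\bar\beta=0$. So the convergence is weak.
\medskip

\noindent{\bf Step 2.} We prove tightness. Write $V=V_n$ and $T=t_n$, and fix $a\in(0,1)$. We claim that for large $n$, all $h\in(0,1)$, all $s\leq T$ and all $x\in\R^2$,
\begin{equation}\label{tight}
\Q^{V,s}_x\Big(\sup_{r\leq s\wedge hT}|W_r-x|\geq3a\sqrt T\Big)\leq C(a,\bar\beta)\e^{-a^2/(Ch)}.
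\end{equation}
Under $\Q^{V,s}_x$, the path after a stopping time $\tau\leq s$ has conditional law $\Q^{V,s-\tau}_{W_\tau}$. Stop first when $|W|\geq a\sqrt T$; the displacement up to that time is at most $2a\sqrt T$. It then suffices to bound $\Q^{V,s}_x(\tau\leq s\wedge hT)$ for $|x|\geq a\sqrt T$, where $\tau$ is the exit time from $B(x,a\sqrt T/2)$. By \eqref{twosided},
\[
\Q^{V,s}_x(\tau\leq s\wedge hT)=\frac{\E_x\big[\e^{A_V(\tau)}P^V_{s-\tau}\{1\}(W_\tau);\tau\leq s\wedge hT\big]}{P^V_s\{1\}(x)}\leq C(a,\bar\beta)\,\E_x\big[\e^{A_U(T)};\tau\leq hT\big],
\]
where $U$ is the restriction of $|V|$ to $\{|y|\geq a\sqrt T/2\}$. H\"older's inequality gives
\[
\sup_y\E_y[A_U(T)]\leq CT^{1-\chi}\|U\|_{L^{1/\chi}}\leq C(a)T^{1-\chi-\delta\chi/2}=C(a)T^{-\delta/4}.
\]
For large $n$, this is at most $1/4$, and Khas'minskii's lemma \cite[Section~B.1]{Simon82} gives $\E_x[\e^{2A_U(T)}]\leq2$. The Cauchy--Schwarz inequality and the Gaussian bound for $\P_x(\tau\leq hT)$ prove \eqref{tight}.

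Apply \eqref{tight} at the times $jhT$, $0\leq j\leq1/h$. The probability that the modulus of continuity of the rescaled path at $h$ exceeds $9a$ is then at most $C(a,\bar\beta)h^{-1}\e^{-a^2/(Ch)}$, which tends to zero with $h$. Since $z_n/\sqrt{t_n}\to0$, tightness follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Esscher} (2$\cc$)]
Fix $S>0$, and put $T_n=1/\beta_n$ and $t_n'=t_n-ST_n$. On paths up to time $ST_n$, the density of $\Q^{V_n,t_n}_{z_n}$ with respect to $\Q^{V_n,ST_n}_{z_n}$ is $r_n(W_{ST_n}/\sqrt{T_n})$, where
\[
r_n(y)=\frac{P^{V_n}_{ST_n}\{1\}(z_n)}{P^{V_n}_{t_n}\{1\}(z_n)}\,P^{V_n}_{t_n'}\{1\}(\sqrt{T_n}\,y).
\]
By \eqref{main:ratio}, the fraction is asymptotic to $\nu(S)\e^{-\beta_nt_n}$.

For the other factor, use \eqref{main:global} at $x=\sqrt{T_n}\,y$, with $y$ in a compact subset of $\R^2\setminus\{0\}$. By \eqref{Zsmall},
\[
\e^{-\beta_nt_n'}Z^{V_n}_{t_n'-s}\{1\}=\frac{2\pi+o(1)}{\fm_n}\,\e^{-\beta_nt_n'}\nu(\beta_n(t_n'-s)),
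\]
and $\e^{-\beta_nt_n'}\nu(\beta_n(t_n'-s))$ lies between $\e^{-\beta_ns}-\e^{-\beta_nt_n'}$ and $\e^{-\beta_ns}$. Replace $P_s\{V_n\psi\}(x)$ by $\fm_nP_s(x)$. By \eqref{heat}, after division by $\e^{\beta_nt_n'}$ this costs $\O(\beta_n^{\delta/8}/\fm_n)$, which tends to zero. Since $P_s(x)\leq C|x|^{-2}$ and $\beta_nt_n'\to\infty$, we get
\[
\e^{-\beta_nt_n'}P^{V_n}_{t_n'}\{1\}(x)=2\pi\int_0^\infty\e^{-\beta_ns}P_s(x)\d s+o(1)=2\pi G_1(y)+o(1).
\]
Hence $r_n\to r=2\pi\nu(S)\e^{-S}G_1$ locally uniformly on $\R^2\setminus\{0\}$.

By part (1$\cc$) and scaling, the law of $(T_n^{-1/2}W_{sT_n})_{0\leq s\leq S}$ under $\Q^{V_n,ST_n}_{z_n}$ converges to a law $\Q$. Its finite-dimensional distributions, with $s_k=S$, are $\nu(S)^{-1}\nu^1_{s_1}\prod_j\cS^1_{s_j-s_{j-1}}$. Let $\omega$ denote the coordinate process. Then $\Q(\omega_S=0)=0$, and $\int r(\omega_S)\d\Q=1$ by Lemma~\ref{lem:CK}. For a continuous functional $\Phi$ with $0\leq\Phi\leq1$, Skorokhod's representation and Fatou's lemma show that the lower limit of its expectations under $\Q^{V_n,t_n}_{z_n}$ is at least $\int\Phi\,r(\omega_S)\d\Q$. The same bound for $1-\Phi$ gives convergence to $r(\omega_S)\d\Q$. This law has the distributions \eqref{fdd2} with $s_k=S$, and $S$ was arbitrary.
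\end{proof}

\section{AI disclosure}
The results, proofs and text of this paper were produced by an AI system.

\end{document}
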